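# Krengel's entropy and separation of trajectories in any dimension: Pesin's identity characterizes infinite SRB measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth and piecewise smooth maps, in any dimension, that preserve an infinite measure. We define a spectrum of generalized Lyapunov exponents and compare the sum $\Lambda$ of the positive ones with Krengel's entropy $h$. The only quantitative assumption is a logarithmic moment for the excursions from one set of finite measure. We prove that $h\le\Lambda$, with equality if and only if the measure is a Sinai–Ruelle–Bowen (SRB) measure. Equality holds in particular for absolutely continuous measures. The map may be non-invertible or discontinuous and may have zero or negative exponents. No Markov structure or power law is assumed. The identity $h=\alpha\langle\lambda_\alpha\rangle$ of Korabel and Barkai is a one-dimensional special case. An example shows that the logarithmic moment of the return time cannot be weakened.

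## I. Introduction

A trajectory that is repeatedly trapped near a marginal fixed point can be unpredictable although its Lyapunov exponent is zero. For the Pomeau–Manneville map [1], nearby trajectories separate like $\exp(\lambda_\alpha t^\alpha)$ with $0<\alpha<1$ [2], and the natural invariant measure has infinite mass [3,4]. This is not only a one-dimensional effect. Hu and Young found diffeomorphisms of the torus whose SRB measure, the invariant measure with a density along unstable manifolds, is infinite [5].

For invariant probabilities, the link between entropy and separation is well understood. The Kolmogorov–Sinai entropy is at most the sum of the positive exponents [6]. The two are equal for absolutely continuous measures [7,8], and equality characterizes SRB measures [9–11]. These results have been extended to singular, non-invertible and less regular systems [12,13], always with a finite measure.

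For infinite measures, Korabel and Barkai [14] showed that intermittent interval maps satisfy $h=\alpha\langle\lambda_\alpha\rangle$, where $h$ is Krengel's entropy [15]. Their argument uses Rokhlin's formula, proved for such maps by Thaler and Zweimüller [4]. A version for single trajectories is given in Ref. [16], and multidimensional maps with a symbolic structure were studied by Yuri [17]. These works concern absolutely continuous measures of maps that expand in every direction. We know of no general infinite-measure result that allows contracting or neutral directions, or that says which measures satisfy the identity. We prove the following.

**Theorem.** *Let $f$ and $\mu$ be as in Sec. II and satisfy condition (4). Let $\Lambda$ be the sum of the positive generalized exponents in Eq. (5). Then:*

*(i) Krengel's entropy satisfies*
$$h\le\Lambda<\infty. \tag{1}$$

*(ii) $h=\Lambda$ if and only if $\mu$ is an SRB measure.*

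*(iii) $h=\Lambda$ whenever $\mu$ is absolutely continuous.*

*(iv) Inequality (1) can fail if $\ln\tau$ in Eq. (3) is replaced by any nondecreasing function of the return time $\tau$ that is $o(\ln\tau)$.*

The theorem does not follow by applying the classical results to a first return map. The return time is only measurable, so that map need not be continuous or respect unstable manifolds. Part (iv) shows that the conclusion of such an argument can be false.

We use the partitions of Mañé [8] and of Ledrappier and Strelcyn [9], and the convexity argument of Refs. [10,11]. The logarithmic moment of $\tau$ appears in work of Zweimüller and of Aaronson and Park on information in infinite measure [18]. Our main additions are a union of unstable discs that has finite measure (Sec. IV) and a finite-entropy partition whose past determines the unstable manifold (Sec. VI).

## II. Models

Let $M$ be a compact Riemannian manifold of dimension $d$ and $f:M\to M$ a Borel map. An interval is treated as a circle with a singular point. Let $\mu$ be a $\sigma$-finite, non-atomic, conservative, ergodic invariant measure. We write $|\cdot|$ for Riemannian norms of vectors and matrices.

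Fix $0<\gamma\le1$. For almost every $p$ we assume that $f_p=\exp_{f(p)}^{-1}\circ f\circ\exp_p$ is $C^1$ on a ball $|v|\le r(p)$, where
$$|Df_p(v)-Df_p(0)|\le |v|^\gamma/r(p). \tag{2}$$
The radius $0<r\le1$ is measurable, and small enough that $\exp_p$ distorts distances on the ball by at most a factor 2. For a $C^{1+\gamma}$ map it can be taken constant.

Let $0<\mu(A)<\infty$, and let $\tau$ be the first return time to $A$. To the excursion starting at $p\in A$ we assign the cost
$$\Phi(p)=1+\ln\tau+\max_{0\le j\le\tau}\ln\frac1{r(f^jp)}+\max_{0\le i\le j\le\tau}\ln|Df^{j-i}(f^ip)|. \tag{3}$$
Our assumption is that, for one such set,
$$\int_A\Phi\,d\mu<\infty. \tag{4}$$
Three classes of models satisfy it.

1) The first consists of $C^{1+\gamma}$ maps with $\int_A\ln\tau\,d\mu<\infty$ and $\int\ln^+|Df|\,d\mu<\infty$. Kac's formula bounds the last term of Eq. (3). The second condition can be replaced by a bound $C\tau^C$ on the derivatives within an excursion. Every power-law tail of $\tau$ is allowed.

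2) The second is the Pomeau–Manneville map $x\mapsto x+ax^z$ (mod 1), $z>2$, with $A$ the complement of its first branch. The invariant density is $O(x^{1-z})$ [4], so $\ln f'$ is integrable. The point $x$ at which an excursion enters the first branch has a bounded density. It is the closest approach to 0, and $\tau=O(x^{1-z})$. The density is also bounded near the discontinuities. Hence every term of Eq. (3) is integrable.

3) The third consists of skew products over model 2, with a smooth family of fibre maps that are isometries near $x=0$. Any conservative ergodic invariant measure that projects to the measure of model 2 satisfies (4). The fibre exponents may have any sign.

## III. Separation of trajectories

We work on the space $X$ of trajectories $x=(x_t)_{t\in\mathbb Z}$, $x_{t+1}=f(x_t)$, with the shift $T$ and the product topology of the coordinates $t\le0$. This is the natural extension [3]. The lift of $\mu$ is conservative and ergodic and has the same Krengel entropy. We write $A$ also for $\{x_0\in A\}$, and $F$ for its invertible first return map.

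Put $G(x)=Df^\tau(x_0)$. Since $\ln^+|G|\le\Phi$, the cocycle $G^n$ over $F$ has Oseledets exponents. Multiplying them by $\mu(A)$, we obtain numbers $\lambda_1\ge\dots\ge\lambda_d\ge-\infty$. Let $u$ be the number of positive ones and $\Lambda<\infty$ their sum.

Let $s_i(t)$ be the singular values of $Df^t(x_0)$, and $N_t$ the number of visits to $A$ before time $t$. If $t$ lies between the $n$th return time $t'$ and the next one $t''$, then
$$e^{-\Phi(F^nx)}s_i(t'')\le s_i(t)\le e^{\Phi(F^nx)}s_i(t').$$
An incomplete first excursion is removed in the same way. Birkhoff's theorem gives $\Phi(F^nx)=o(n)$, so almost everywhere
$$\lim_{t\to\infty}\frac{\ln s_i(t)}{N_t}=\frac{\lambda_i}{\mu(A)}. \tag{5}$$
By Hopf's ratio theorem, the generalized exponents $\lambda_i$ do not depend on $A$. Both they and $h$ are proportional to $\mu$, so we set $\mu(A)=1$ except in Sec. V B.

### A. Behavior during one excursion

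For $0\le i\le j\le\tau$ and $v\in T_{x_0}M$, let $D_{ij}(v)$ be the derivative of $f_{x_{j-1}}\circ\dots\circ f_{x_i}$ at the image $v_i$ of $v$. Let $g_x$ be the composition over the whole excursion. Put $\Psi=7\Phi/\gamma$.

**Lemma 1.** For $|v|\le e^{-\Psi}$ these compositions are defined, and
$$|D_{ij}(v)|\le2e^\Phi\le e^\Psi,\qquad |D_{ij}(v)-D_{ij}(0)|\le e^\Psi|v|^\gamma. \tag{6}$$

*Proof.* We use induction on $j$. For $k<j$ the first bound gives $|v_k|\le2e^\Phi|v|\le r(x_k)$. Now
$$D_{ij}(v)-D_{ij}(0)=\sum_{k=i}^{j-1}D_{k+1,j}(0)\,[Df_{x_k}(v_k)-Df_{x_k}(0)]\,D_{ik}(v).$$
By Eqs. (2) and (3), the norm of this sum is at most $4\tau e^{4\Phi}|v|^\gamma\le e^{7\Phi}|v|^\gamma\le1$. Both bounds follow. ∎

### B. Two nearby trajectories

Call a positive measurable function $b$ on $A$ *tempered* if $\ln b(F^nx)=o(|n|)$ almost everywhere. The function $e^\Psi$ is tempered. Fix $0<\chi\le1$ with $2\chi$ below every positive $\lambda_i$, and set
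$$\beta=1+\int_A\Psi\,d\mu,\qquad \kappa=\chi^2/(5\beta),\qquad \epsilon=\kappa/3 .$$

We use the Oseledets theorem for possibly singular matrices over an invertible base [19]. It gives a measurable splitting $T_{x_0}M=E^u\oplus E^c$ with $\dim E^u=u$, $GE^u(x)=E^u(Fx)$, $GE^c(x)\subset E^c(Fx)$ and $|\det G^n|_{E^u}|=e^{n\Lambda+o(n)}$. Moreover, for every $\epsilon>0$ the norm
$$\|v\|_x=\max\Big\{\sup_{n\ge0}e^{2\chi n}|G^{-n}v^u|,\ \sup_{n\ge0}e^{-\epsilon n}|G^nv^c|\Big\} \tag{7}$$
is at most $\ell(x)|v|$ with $\ell$ tempered. (Ref. [19] gives an $\ell$ for which $\ln\ell\circ F-\ln\ell$ is bounded. Birkhoff's theorem and recurrence then make it tempered.) By construction,
$$|v|\le2\|v\|,\qquad\|Gv^u\|\ge e^{2\chi}\|v^u\|,\qquad\|Gv^c\|\le e^\epsilon\|v^c\|. \tag{8}$$

Lemma 1 gives, with the tempered function $b=4e^\Psi\,\ell\circ F$,
$$\|Dg_x(v)-G(x)\|\le b(x)\|v\|^\gamma. \tag{9}$$
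For $0<\eta\le\epsilon$ put $\delta=(\eta/b)^{1/\gamma}$ and $B_x=\{\|v\|\le\delta(x)\}$. The radius $\delta$ is tempered. On $B_x$, Lemma 1 applies and the right side of (9) is at most $\eta$. We take $\eta=\epsilon$ unless stated otherwise.

Call a vector $z$ *unstable* if $\|z^u\|\ge\|z^c\|$.

**Lemma 2.** Let $v,w\in B_x$. Let either $z=v-w$ and $z'=g_x(v)-g_x(w)$, or $z$ be arbitrary and $z'=Dg_x(v)z$.

(a) If $z$ is unstable, so is $z'$, and $\|z'\|\ge e^\chi\|z\|$.

(b) If $z'$ is not unstable, then $\|z'\|\le e^{2\epsilon}\|z\|$.

(c) $Dg_x(v)$ maps the graph of a linear map $\Gamma:E^u\to E^c$ with $\|\Gamma\|\le1$ to the graph of a map $\Gamma'$. It acts on $E^u$ components as $G(I+\Theta)$, where
$$\|\Theta\|\le b\|v\|^\gamma,\qquad\|\Gamma'\|\le e^{\epsilon-\chi}\|\Gamma\|+b\|v\|^\gamma. \tag{10}$$

*Proof.* We have $\|z'-Gz\|\le\eta\|z\|$. Combine this with (8), $e^{2\chi}-\eta\ge e^\chi$ and $e^\epsilon+\eta\le e^{2\epsilon}<e^\chi$. For (c), use (9) in place of the bound $\eta$. ∎

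## IV. Invariant density

Let $N_t^-$ count the visits to $A$ during the last $t$ steps. The unstable manifold of $x$ is
$$W^u(x)=\Big\{y\in X:\ \limsup_{t\to\infty}\frac{\ln d(x_{-t},y_{-t})}{N_t^-(x)}<0\Big\}. \tag{11}$$
It does not depend on $A$, and $TW^u(x)=W^u(Tx)$.

We call $\mu$ an *SRB measure* if the following holds. Whenever $Z\subset X$ is Borel and $\{y_0:y\in Z\cap W^u(x)\}$ has zero $u$-dimensional Hausdorff measure for almost every $x$, we have $\mu(Z)=0$. Section VI shows that this is equivalent to having conditional densities on unstable discs. For $u=0$ the property is automatic. In this section and in Sec. V A we assume $u\ge1$.

### A. Unstable discs

For $x\in A$ write $x^n=F^{-n}x=T^{-t_n}x$. Let $n_t(x)$ be the least $n$ with $t_n\ge t$, and put $\delta_*(x)=\inf_{n\ge0}e^{\kappa n}\delta(x^n)>0$. Define $W(x)$ as the set of trajectories $y$ such that
$$y_{-t_n}=\exp v_n,\qquad\|v_n\|\le\delta_*(x)e^{-\kappa n}\qquad(n\ge0).$$

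**Lemma 3.** The following hold for almost every $x\in A$.

(a) $W(x)$ is parametrized by $a=v_0^u$ in the ball $\|a\|\le\delta_*(x)$. Inside this ball each $v_n(a)$ is $C^1$ and has unstable tangent vectors. The tangent plane at $a=0$ is $E^u$, and
$$\|v_n(a)-v_n(a')\|\le e^{-\chi n}\|a-a'\|. \tag{12}$$

(b) There is $C=C(x)$ such that, for interior points $y,y'$ of $W(x)$ and $0\le s\le t$,
$$d(y_{-t},y'_{-t})\le Ce^{-\chi n_t/2}\|a-a'\|, \tag{13}$$
$$|Df^t(y_{-t})|\ge C^{-1}e^{\chi n_t/2},\qquad|Df^{t-s}(y_{-t})|\le Ce^{\beta n_t}. \tag{14}$$

(c) $W(x)\subset W^u(x)$. For $y\in W^u(x)$, the vectors $v_n$ defined by $y_{-t_n}=\exp v_n$ for large $n$ satisfy $\sup_{k\ge0}e^{\kappa k}\|v_{n+k}\|\to0$ as $n\to\infty$.

*Proof.* (a) We use the Perron–Irwin method [20]. Put $e_n=g_{x^n}-G(x^n)$. The equations $g_{x^n}(v_n)=v_{n-1}$ and $v_0^u=a$ read
$$v_0^u=a,\qquad v_n^u=G^{-1}\big(v_{n-1}^u-e_n^u(v_n)\big),\qquad v_{n-1}^c=Gv_n^c+e_n^c(v_n)\qquad(n\ge1).$$
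Use the norm $\sup_ne^{\kappa n}\|v_n\|$. The right sides preserve the ball of radius $\delta_*$. They contract it, with constant at most $\max\{e^{-2\chi}(e^\kappa+\eta),\,e^{2\epsilon-\kappa}\}<1$.

By (9), $\|De_n(v_n)\|\to0$ uniformly on this ball. So the contraction is $C^1$, and its fixed point is $C^1$ in $a$. Linearizing at $a=0$ gives $Dv_n(0)=G^{-n}|_{E^u}$.

Let $z_n$ be the difference of two solutions. If $z_m$ were not unstable, no $z_n$ with $n\ge m$ would be, by Lemma 2(a). Lemma 2(b) would then give $\|z_n\|\ge e^{-2\epsilon(n-m)}\|z_m\|$, which contradicts decay at the rate $\kappa$. So all differences, and hence all tangent vectors, are unstable. Lemma 2(a) gives (12).

(b) The point $y_{-t}$ comes from $v_n$, $n=n_t$, by part of one excursion. Thus (6), (12) and temperedness give (13). Differentiating $f^t(y_{-t}(a))=y_0(a)$ gives the first bound in (14). The second follows by multiplying the bounds (6) and applying Birkhoff's theorem to $\Psi$.

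(c) The inclusion follows from (13). Conversely, let $y$ approach $x$ at a rate $\kappa'>0$. Repeat Sec. III B with a rational $\epsilon'<\min(\epsilon,\kappa'/2)$. The $v_n$ eventually lie in the new balls, whose radii are tempered. The argument in (a) shows that they are unstable in the new norm, so they decay at the rate $\chi>\kappa$. The two norms differ by a tempered factor. ∎

### B. The density on a disc

Let $J_t(y)$ be the $u$-dimensional Jacobian of $f^t$ at $y_{-t}$, along the disc formed by the points $y_{-t}(a)$. We claim that
$$\rho(y)=\lim_{t\to\infty}J_t(x)/J_t(y) \tag{15}$$
exists uniformly inside $W(x)$ and is bounded away from $0$ and $\infty$.

The tangent plane at $v_n(a)$ is the graph of a map $\Gamma_n$ with $\|\Gamma_n\|\le1$. By (12), $b(x^n)\|v_n\|^\gamma$ decays exponentially. By (10), so do $\Gamma_n$ and the corresponding $\Theta_n$, uniformly in $a$.

The Jacobian of $a\mapsto y_0$ is bounded above and below, so it suffices to study that of $a\mapsto y_{-t}$. With $n=n_t$, the latter is a product of two factors. The first is
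$$|\det Dv_n^u(a)|=|\det G^n(x^n)|_{E^u}|^{-1}\prod_{k=1}^n\det(I+\Theta_k)^{-1}.$$
Its ratio to the value at $a=0$ converges uniformly to a positive limit.

The second factor is the Jacobian of $D_{0j}(v_n)(I+\Gamma_n)$ on $E^u$, with $j=t_n-t$, up to a factor $1+o(1)$ coming from $\exp$. By (6), this operator is exponentially close to its value $D_{0j}(0)|_{E^u}$ at $a=0$. That value shrinks no vector by more than a tempered factor, because the rest of the excursion completes it to $G$. So the ratio of the second factors tends to 1, which proves the claim.

Ratios $\rho(y)/\rho(y')$ depend only on the disc, not on the base point $x$.

### C. A union of discs with finite measure

By the theorems of Lusin and Egorov, there is a compact set $K\subset A$ of positive measure with these properties. On $K$ the quantities $C(x)$, $\ell$ and $1/\delta_*$ are bounded, and $n_t\to\infty$ uniformly. The maps $a\mapsto y_{-t}$, on a fixed small ball in a frame of $E^u$, depend continuously on $x$ in the $C^1$ topology.

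Shrink $K$ around a point of the support of $\mu|_K$, and choose coordinates $(\zeta,\zeta')\in\mathbb R^u\times\mathbb R^{d-u}$ there. After rescaling, each disc $\{y_0:y\in W(x)\}$, $x\in K$, contains a graph of bounded slope over $|\zeta|<3$. This graph passes through $x_0$ at a point with $|\zeta|<1$, and uses only parameters $\|a\|\le\delta_*/2$.

We call the corresponding set of trajectories the *plaque* $P(x)$ and parametrize it by $\zeta$. Its volume is that of the graph. By (13), with a uniform constant,
$$d(y_{-t},y'_{-t})\le Ce^{-\chi n_t(x)/2}|\zeta(y)-\zeta(y')|\qquad(y,y'\in P(x)). \tag{16}$$

Different base points visit $A$ at different times. The next lemma shows that their plaques nevertheless fit together.

**Lemma 4.** (a) If $y\in P(x)$ and $T^{-s}y\in P(x')$ with $s\ge0$, then $T^{-s}$ maps a neighborhood of $y$ in $P(x)$ diffeomorphically onto an open subset of $P(x')$.

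(b) Two plaques are equal or disjoint.

(c) Almost every unstable manifold meets only countably many plaques.

*Proof.* (a) Estimate $|Df^t(y_{-s-t})|$ by (14), from below using $x'$ and from above using $x$. This gives
$$n_{s+t}(x)\ge\frac{\chi}{2\beta}\,n_t(x')-C .$$
Insert this in (16) at the times $t=t_n(x')$, and recall that $\kappa<\chi^2/(4\beta)$. For $y'\in P(x)$ near $y$, the coordinates $v_n$ of $T^{-s}y'$ and $T^{-s}y$ relative to $x'$ then differ by at most $C'|\zeta(y)-\zeta(y')|e^{-\kappa n}$.

The coordinates of $T^{-s}y$ are at most $\tfrac12\delta_*(x')e^{-\kappa n}$. So for $y'$ close to $y$, the trajectory $T^{-s}y'$ lies in $W(x')$, and hence in $P(x')$. The resulting map is $C^1$ and has a $C^1$ left inverse induced by $f^s$.

(b) The set of $\zeta$ over which two plaques agree is closed. It is open by (a) with $s=0$.

(c) By Lemma 3(c), $W^u(x)$ is covered by the sets $T^sP(T^{-s}x)$ with $T^{-s}x\in K$. By (a) and (b), the plaques meeting one such set give disjoint open subsets of $P(T^{-s}x)$. ∎

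Let $S_\varrho$ be the union of the parts $|\zeta|<\varrho$ of all plaques. It is Borel. A plaque is identified by its trajectory over $\zeta=0$, which is a Borel function on $S_3$.

For $1<\varrho<2$ put $S=S_\varrho\supset K$. Following Ref. [9], define a measurable partition $\xi$ of $S$. Two points are in the same atom if, at every time $-s\le0$, they are both outside $S$, or both in $S$ and in the same plaque.

**Lemma 5.** We have $\mu(S_2)<\infty$. For almost every $\varrho$ and almost every $x\in S$, the atom $\xi(x)$ contains a neighborhood of $x$ in its plaque.

*Proof.* By (16), the local maps in Lemma 4(a) have derivative at most $C$ in the coordinate $\zeta$. For some $m$, they have derivative at most $1/2$ whenever $s\ge m$. Suppose the past of $y\in S_3$ lies in plaques at times $-s_1>-s_2>\dots$. The chain rule gives
$$|DT^{-s_k}(y)|\le C2^{-k/m}. \tag{17}$$

Apply this to $y\in K$ and its past visits to $S_2$. Then $|Df^{s_k}(y_{-s_k})|\ge C^{-1}2^{k/m}$, and (14) gives $k\le Cn_{s_k}(y)+C$. Hopf's theorem now implies $\mu(S_2)<\infty$.

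By Fubini's theorem, almost every $\varrho$ satisfies
$$\sum_k\mu\big\{y\in S_2:\ \big||\zeta(y)|-\varrho\big|\le2^{-k/2m}\big\}<\infty .$$
Let $-s_k$, $k\ge0$, be the visits of $x\in S$ to $S_2$. The first return map of $S_2$ preserves $\mu$. So the Borel–Cantelli lemma gives, for almost every $x$, a constant $c>0$ with $\big||\zeta(T^{-s_k}x)|-\varrho\big|\ge c\,2^{-k/2m}$ for all $k$.

Let $U$ be a small ball about $x$ in its plaque. By (16), the sets $\{y_{-s}:y\in U\}$ are uniformly small. If $T^{-s}U$ meets $S_2$, it lies in a single plaque. Indeed, the part of $U$ that is mapped into that plaque is open by Lemma 4(a), and closed because its image stays away from $|\zeta|=3$.

Hence $T^{-s}U$ can meet $S$ only when $s$ is one of the $s_k$. At those times it lies in one plaque and, by (17), has diameter at most $C2^{-k/m}\operatorname{diam}U$. For small $U$ it never crosses $|\zeta|=\varrho$. Thus $U\subset\xi(x)$. ∎

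Fix such a $\varrho$. Let $\nu_x$ be the probability on $\xi(x)$ proportional to $\rho\,d\mathrm{vol}$. Let $\mu_x$ be the conditional probability of $\mu|_S$ on $\xi(x)$.

## V. Generalized Lyapunov exponent

### A. The sum of the positive exponents

Let $R$ be the first return map of $S$ and $\sigma_n$ its $n$th return time. The partitions $\xi_n=R^{-n}\xi$ increase with $n$, and $\sigma_n$ is constant on their atoms. By (16), the diameters of the atoms tend to zero. By Lemmas 4 and 5, almost every atom has positive volume.

Equation (15) and the chain rule show that $T^{\sigma_n}$ carries $\nu_x(\,\cdot\,|\,\xi_n(x))$ to $\nu_{R^nx}$. Let $\psi(x)$ be the density of $\nu_x$ at $x$. Then
$$\nu_x(\xi_n(x))=\prod_{k=0}^{n-1}\nu_{R^kx}(\xi_1(R^kx))=\frac{\psi(x)}{\psi(R^nx)\,J_{\sigma_n}(R^nx)}. \tag{18}$$

Take $-n^{-1}\ln$ of both expressions and apply Birkhoff's theorem to the product. To identify the limit, take $x\in K$ and those $n$ for which $R^nx\in K$ and $\ln\psi(R^nx)$ stays bounded. For these $n$ the Jacobian is $|\det G^N|_{E^u}|=e^{N\Lambda+o(N)}$, where $N$ counts the returns to $A$. Hopf's theorem gives $n/N\to\mu(S)$. Therefore
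$$\Lambda=-\int_S\ln\nu_x(\xi_1(x))\,d\mu(x). \tag{19}$$

Define also
$$h^u=-\int_S\ln\mu_x(\xi_1(x))\,d\mu(x)=\mu(S)\,H(\xi_1|\xi), \tag{20}$$
where $H$ is entropy for the normalized measure on $S$. By invariance, $\mu_x(\xi_n(x))$ satisfies the same product formula as in (18).

Each $\mu_x$ is carried by countably many atoms of $\xi_n$ of positive $\nu_x$ measure. Gibbs' inequality on these atoms gives $h^u\le\Lambda$ and
$$n(\Lambda-h^u)=\int_S\ \sum_{Z\in\xi_n}\mu_x(Z)\ln\frac{\mu_x(Z)}{\nu_x(Z)}\ d\mu(x). \tag{21}$$

### B. The ensemble average

We now connect $\Lambda$ with the average used in Ref. [14]. Let $\mu$ have a density $\bar\rho$. Start from the ensemble $\mu|_A/\mu(A)$, with density $\rho(p,t)$ at time $t$. Suppose that, for some $0<\alpha\le1$,
$$\alpha t^{-\alpha}\sum_{i<t}\rho(p,i)/\bar\rho(p)\to1\quad\text{uniformly on }A. \tag{22}$$
This Darling–Kac property is the time-summed form of the scaling $\rho(p,t)\sim t^{\alpha-1}\bar\rho(p)$ of Ref. [14], and it fixes the normalization of $\mu$. It is used only for ensemble statements.

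Put $L(t)=\sum_i\ln^+s_i(t)$. Equation (22) gives $\langle N_t\rangle\sim\mu(A)t^\alpha/\alpha$ and
$$\langle N_t^2\rangle\le2\sum_{i<t}\int_A\rho(p,i)N_t(p)\,dp=O(t^{2\alpha}).$$
For each $m$, $L(t)/d$ is at most $mN_t$ plus the sum of the values $\Phi>m$ met before time $t$. The mean of this last sum is at most $Ct^\alpha\int_{\Phi>m}\Phi\,d\mu$. Thus $L(t)/t^\alpha$ and $N_t/t^\alpha$ are uniformly integrable.

By (5), $[L(t)-\Lambda N_t/\mu(A)]/t^\alpha\to0$ in probability. Consequently
$$\alpha\lim_{t\to\infty}\langle L(t)\rangle/t^\alpha=\Lambda. \tag{23}$$
The Darling–Kac theorem [3] and (5) also show that the finite exponents fluctuate together. The variables $t^{-\alpha}\ln s_i(t)$ converge jointly in law to $\lambda_i/\alpha$ times a single Mittag-Leffler variable of mean one.

## VI. Krengel's entropy and Pesin-type identity

For any set $Y$ with $0<\mu(Y)<\infty$ and first return map $T_Y$, Krengel's entropy is [15]
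$$h=\mu(Y)\,h_{KS}(T_Y). \tag{24}$$
It does not depend on $Y$. We shall show that $h=h^u$.

### A. A partition whose past determines the unstable manifold

The first step is Mañé's construction [8], with the return time added to the recorded data.

**Lemma 6.** Let $\phi\ge0$ be integrable on $A$. Every subset of $A$ of positive measure contains a set $Y$ of positive measure with a finite-entropy partition $Q$, such that the following holds for $y\in Q(x)$. The two points have the same return time $\tau_Y$. At each time $0\le t<\tau_Y$ with $T^tx\in A$, we have $y_t=\exp v$ with $\|v\|\le(\delta e^{-\phi})(T^tx)$.

*Proof.* Since $\delta/\ell$ is tempered, we can choose $Y$ and $0<c\le1$ with $(\delta/\ell)(F^kx)\ge ce^{-k}$ for $x\in Y$ and $k\ge0$. Let $k_Y$ be the return time to $Y$ under $F$, and put
$$q(x)=\ln(1/c)+\sum_{k<k_Y(x)}(1+\Psi+\phi)(F^kx).$$
Kac's formula shows that $q$ is integrable on $Y$. Also $\ln\tau_Y\le q$.

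Suppose $d(x_0,y_0)\le e^{-q(x)}$. By Lemma 1 and induction, the displacement at the $k$th visit to $A$, $k<k_Y$, has length at most $ce^{-k}e^{-\phi(F^kx)}$. This is the required bound.

Let $Q$ record $j=\lceil q\rceil$, the value $\tau_Y\le e^j$, and the cell of $x_0$ in a partition of $M$ into $O(e^{dj})$ sets of diameter at most $e^{-j}$. The integer $j$ has finite mean and hence finite entropy. The other data add at most $C+(d+1)\langle j\rangle$. ∎

Two trajectories that stay in the balls $B_x$ could still differ in a neutral direction. We exclude this by demanding much higher precision at rare times.

**Lemma 7.** There is an integrable $\phi\ge0$ such that, for almost every $x\in A$, every sequence with
$$g_{x^n}(v_n)=v_{n-1}\quad(n\ge1),\qquad\|v_n\|\le(\delta e^{-\phi})(x^n)\quad(n\ge0)$$
consists of unstable vectors.

*Proof.* Suppose some $v_m$ is not unstable. Replacing $x$ by $x^m$, we may take $m=0$. By Lemma 2(a) no $v_n$ is unstable, so $w_n=v_n^c$ satisfies $\|w_n\|=\|v_n\|$.

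Let $\|\cdot\|_j$ be the norm (7) built with $\epsilon_j=2^{-j}$. It agrees with $\|\cdot\|$ up to tempered factors. By (9) there are tempered functions $b_j$, independent of the sequence, such that $\|\cdot\|_j\le b_j\|\cdot\|$ and
$$\|w_{n-1}\|_j\le\big(e^{\epsilon_j}+b_j(x^n)\|w_n\|_j^\gamma\big)\|w_n\|_j. \tag{25}$$

Choose integers $m_j\ge j/\epsilon_j$ so large that
$$\max_{0\le n\le m_j}b_j(x^n)\le\epsilon_je^{\gamma\epsilon_jm_j}$$
outside a set of $x$ of measure $2^{-j}$. Let $Z_j$ be the base of a Rokhlin tower for $F$, of height $m_j$, that covers all but $2^{-j}$ of $A$. Define
$$\phi=4\sum_{j\ge1}\epsilon_jm_j\mathbf 1_{Z_j}.$$
Since $\mu(Z_j)\le1/m_j$, we have $\int\phi\,d\mu\le4$.

For almost every $x$ and all large $j$, the bound on $b_j$ holds and $x^n\in Z_j$ for some $n<m_j$. At that time $\|w_n\|_j\le e^{-3\epsilon_jm_j}$. As long as the norm is below $e^{-\epsilon_jm_j}$, the factor in (25) is at most $e^{2\epsilon_j}$.

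There are fewer than $m_j$ steps, so $|w_0|\le\|w_0\|_j\le e^{-\epsilon_jm_j}\le e^{-j}$. Hence $w_0=0$. This makes $v_0$ unstable, a contradiction. ∎

Use this $\phi$ in Lemma 6. Suppose $x,y\in Y$ carry the same $Q$ labels at the present and at all past visits to $Y$. Their past visits to $Y$ then occur at the same times, and Lemma 7 applies to their displacements. Lemma 2(a) gives $\|v_n\|\le e^{-\chi n}\|v_0\|$, and Lemma 1 controls the intermediate times. Therefore $y\in W^u(x)$.

If $u=0$, only the zero vector is unstable, so $y=x$. The past of $Q$ then determines the point, and $h=0=\Lambda$. This proves (i)–(iii) for $u=0$. From now on $u\ge1$.

### B. The unstable discs carry all the entropy

Let $\mathcal P$ be a finite partition coarser than $\xi_1$. Then $\bigvee_{k\ge1}R^k\mathcal P$ is coarser than $\xi$, so $H(\mathcal P|\xi)\le h_{KS}(R)$. Taking the supremum over $\mathcal P$ gives $h^u\le h$.

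For the converse, take $Y\subset K$ in Lemma 6. Extend $Q$ to $S$ by the atom $S\setminus Y$, and refine it by an arbitrary finite partition. Put $Q^-=\bigvee_{k\ge0}R^kQ$ and $Q_n=\bigvee_{k=1}^nR^{-k}Q$.

Apply Sec. VI A at the last visit to $Y$. It shows that $Q^-(x)\subset\bigcup_{s\in\mathbb Z}T^sW^u(x)$, up to a null set. By Lemma 4(c), this union meets countably many plaques. Each plaque contains countably many atoms of $\xi$ of positive volume, and such atoms carry $\mu|_S$. So the conditional measures $\mu_x^-$ on $Q^-$ satisfy $\mu_x^-(\xi(x))>0$ almost everywhere.

By the chain rule and Birkhoff's theorem, $-n^{-1}\ln\mu_x^-(Q_n(x))\to h_{KS}(R,Q)$. Conditioning further on $\xi(x)$ increases this probability by at most the factor $1/\mu_x^-(\xi(x))$, which is independent of $n$. Fatou's lemma gives
$$h_{KS}(R,Q)\le\liminf_n\frac1nH(Q_n|Q^-\vee\xi)\le\liminf_n\frac1nH(Q_n|\xi).$$

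For any $j\ge0$,
$$H(Q_n|\xi)\le H(\xi_{n+j}|\xi)+\sum_{k=1}^nH(R^{-k}Q|\xi_{k+j})=(n+j)H(\xi_1|\xi)+nH(Q|\xi_j).$$
Since $H(Q)<\infty$ and the $\xi_j$ increase to the partition into points, $H(Q|\xi_j)\to0$. Thus $h_{KS}(R,Q)\le H(\xi_1|\xi)$. The finite partition was arbitrary, so
$$h=h^u. \tag{26}$$
Together with $h^u\le\Lambda$, this proves (i).

### C. The identity and its converse

Suppose $h=\Lambda$. By (21), $\mu_x$ and $\nu_x$ agree on the atoms of every $\xi_n$. The diameters of these atoms tend to zero, so $\mu_x=\nu_x$ almost everywhere.

Let $Z$ be as in the definition of an SRB measure, and let $t\ge0$. For almost every $x\in K$ we have $T^{-t}P(x)\subset W^u(T^{-t}x)$. Since $f^t$ is locally Lipschitz there, $T^tZ\cap P(x)$ has zero volume. Hence $\mu(T^tZ\cap K)=0$. The sets $T^{-t}K$ cover almost all of $X$, so $\mu(Z)=0$ and $\mu$ is an SRB measure.

Suppose now that $\mu$ is an SRB measure. Let $Z\subset S$ be Borel, with $\nu_x(Z)=0$ for almost every $x$. Delete from $Z$ the $\mu$-null union of the atoms that have zero volume or satisfy $\nu_x(Z)>0$. What remains has zero volume in every plaque. Lemma 4(c) and the SRB property give $\mu(Z)=0$.

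Thus $\mu|_S$ is absolutely continuous with respect to $\int_S\nu_x\,d\mu(x)$. The two measures agree on unions of atoms, so $\mu_x\ll\nu_x$ almost everywhere.

By the martingale theorem, $\mu_x(\xi_n(x))/\nu_x(\xi_n(x))$ is then bounded in $n$ for almost every $x$. By the product formulas and Birkhoff's theorem, its exponential growth rate is $(\Lambda-h^u)/\mu(S)$. Hence $\Lambda\le h^u=h$, which proves (ii).

### D. Absolutely continuous measures

We follow Mañé's volume argument [8]. Let $\mu$ be absolutely continuous and let $\eta$ be small. Apply Lemma 6 with $\phi=0$, choosing $Y$ where the density of $\mu$ is bounded.

Let $N$ be the number of $F$ steps in $n$ returns of $x$ to $Y$. If $y$ shares the first $n+1$ labels of $x$, then $y_0=\exp v$ with $v$ in
$$V=\{v:\ g^k(v)\in B_{F^kx}\ \text{ for }0\le k\le N\},$$
where $g^k=g_{F^{k-1}x}\circ\dots\circ g_x$.

Consider the intersection of $V$ with a plane parallel to $E^u(x)$. By Lemma 2(a), the map $v\mapsto(g^Nv)^u$ is injective on it. By Lemma 2(c), its Jacobian is at least $(1-\eta)^{uN}|\det G^N|_{E^u}|$. Its image lies in a unit ball. Fubini's theorem therefore bounds the measure of the cylinder of $x$ by
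$$C(x)\,(1-\eta)^{-uN}e^{-N\Lambda+o(N)}.$$
Since $N/n\to1/\mu(Y)$, the Shannon–McMillan–Breiman theorem and (24) give $h\ge\Lambda+u\ln(1-\eta)$. Letting $\eta\to0$ and using (i) proves (iii). Part (iv) is proved in the Appendix.

Under the scaling (22), Eq. (23) now gives the generalized Pesin identity in any dimension:
$$h=\sum_{\lambda_i>0}\lambda_i=\alpha\lim_{t\to\infty}\Big\langle t^{-\alpha}\sum_{i=1}^d\ln^+s_i(t)\Big\rangle. \tag{27}$$
For $d=1$ and $|f'|\ge1$, the last sum is $\sum_{j<t}\ln|f'(x_j)|$. Equation (27) is then the identity $h=\alpha\langle\lambda_\alpha\rangle$ of Ref. [14].

## Summary and discussion

1) Under condition (4), an infinite invariant measure has a full spectrum of generalized exponents. They describe almost every trajectory once time is counted in visits to a set of finite measure, Eq. (5).

2) Krengel's entropy never exceeds the sum of the positive exponents. The deficit is the mean relative entropy between the conditional measures and the densities (15), by Eqs. (21) and (26).

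3) Pesin's identity holds exactly for SRB measures, and these include all absolutely continuous measures. For such a measure, (5) gives $L(t)/N_t\to h/\mu(A)$ along almost every trajectory, with no scaling assumption.

4) The logarithm of the return time is the sharp moment for this theory. Our counterexample is a singular measure. We do not know whether the moment can be dropped for absolutely continuous measures.

5) We have not addressed the existence of infinite SRB measures, or the numerical relation with Lempel–Ziv complexity reported in Ref. [14].

## Appendix

Here we prove (iv). Let $\varphi\ge0$ be nondecreasing, with $\varphi(t)=o(\ln t)$. We construct an infinite conservative ergodic invariant measure for a circle rotation with $\int_A\varphi(\tau)\,d\mu<\infty$ and $h=\ln2$. For a rotation $\Lambda=0$, and the other terms of Eq. (3) are constant.

Without a moment bound, the existence of such measures can be deduced from descriptive Kakutani equivalence [21]. The point here is the moment.

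Let $\theta=(\sqrt5-1)/2$, and let $|\cdot|_{\mathbb T}$ be the distance to the nearest integer. Then $|n\theta|_{\mathbb T}\ge1/(3|n|)$ for $n\ne0$, and $|m\theta|_{\mathbb T}\le1/m$ for Fibonacci numbers $m$. Put $\vartheta_k=\sup_{t\ge2^k}\varphi(t)/\ln t$ for $k\ge1$. Choose an infinite set $\mathcal K$ of levels with $\sum_{k\in\mathcal K}\vartheta_k<\infty$.

Let $\sigma$ be the product of the fair two-sided Bernoulli shift and the binary adding machine, acting on $\Omega$. It is ergodic and has entropy $\ln2$. Let $i_0,i_1,\dots$ be the digits of the adding-machine coordinate. We discard the null set where they are eventually constant.

The $k$-block of $\omega$ is the interval of $2^k$ sites that starts at $-\sum_{j<k}i_j2^j$. These blocks exhaust $\mathbb Z$. Let $w_k<2^{2^k}$ be the Bernoulli word in the $k$-block, read as an integer. Define digits $0\le a_k<D_k$ by
$$a_k=w_k+2^{2^k}i_k,\quad D_k=2^{2^k+1}\quad(k\in\mathcal K),\qquad a_k=i_k,\quad D_k=2\quad(k\notin\mathcal K).$$
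Let $m_0=1$, and let $m_{k+1}$ be the least Fibonacci number that is at least $100D_kD_{k+1}m_k$. Then
$$\sum_{j<k}(D_j-1)m_j<m_k,\qquad\sum_{j>k}\frac{D_j}{m_j}\le\frac1{50D_km_k}. \tag{A1}$$
So the series $\pi(\omega)=\sum_ka_k(\omega)m_k\theta$ converges on the circle.

Let $k$ be the first index with $i_k=0$. This index takes the value $k$ with probability $2^{-k-1}$. Under $\sigma$, the digit $a_k$ increases and all higher digits are unchanged. Hence $\pi(\sigma\omega)=\pi(\omega)+\tau(\omega)\theta$, where
$$\tau=\sum_j(a_j\circ\sigma-a_j)\,m_j,\qquad1\le\tau\le2D_km_k .$$
Let $k'$ be the largest element of $\mathcal K$ not exceeding $k$. Then $\ln(2D_km_k)\le C(k+1+2^{k'})$, and $2D_km_k\ge2^{k'}$. It follows that
$$\int\varphi(\tau)\le C+C\sum_k(k+1)2^{-k}+C\sum_{k'\in\mathcal K}\vartheta_{k'}<\infty .$$

It remains to show that the tower with roof $\tau$ embeds in the circle. Suppose $\pi(\omega')-\pi(\omega)=n\theta$, and put $n_k=\sum_{j\le k}(a_j'-a_j)m_j-n$. For large $k$, (A1) gives $|n_k|\le3D_km_k$ and $|n_k\theta|_{\mathbb T}\le1/(50D_km_k)$. This forces $n_k=0$, so $a_k'=a_k$ for all large $k$.

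The adding-machine coordinates therefore differ by an integer $s$, and the words in arbitrarily large blocks agree. Thus $\omega'=\sigma^s\omega$, and $n$ is the signed sum of $\tau$ over these $s$ steps. It follows that
$$(\omega,j)\mapsto\pi(\omega)+j\theta,\qquad0\le j<\tau(\omega),$$
is injective.

Let $\mu$ be the image of the tower measure and put $A=\pi(\Omega)$. Then $\mu$ is $\sigma$-finite, conservative, ergodic and invariant under the rotation by $\theta$. The return time to $A$ is $\tau$, and the first return map is isomorphic to $\sigma$. So $h=\ln2>0=\Lambda$. The measure is infinite, because a finite invariant measure of a rotation has zero entropy. ∎
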